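\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\TT{{\mathcal T}}
\def\bP{{\mathbf P}}
\def\bF{{\mathbf F}}
\def\Hom{{\rm Hom}}

\begin{document}
\title{Finiteness of graph manifolds of every dimension\\
under non-zero degree mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a closed orientable $n$-manifold, $n\ge 3$, dominates only
finitely many irreducible graph $n$-manifolds in the sense of Frigerio,
Lafont and Sisto, and that only finitely many degrees occur. Purely hyperbolic
pieces and surface pieces are both allowed. This answers Rong's finiteness
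question, for maps of any non-zero degree, for the usual higher dimensional
analogues of $3$-manifolds with a non-trivial JSJ decomposition. The proof
combines a finiteness result for the guts of a cycle with a homology
computation in the ultrapower of a cusped hyperbolic manifold group.
\end{abstract}

\section{Introduction}

A compact orientable manifold $M$ \emph{dominates} another one $N$ of the same
dimension if there is a proper map $M\to N$ of non-zero degree. It
\emph{1-dominates} $N$ if the degree can be taken to be one. The following is
the aspherical case of a question of Y.~Rong \cite[Problem 3.100]{Ki}.

\medskip
\noindent{\bf Question 1.} \emph{Are there only finitely many closed aspherical
$3$-manifolds which are 1-dominated by a given closed orientable $3$-manifold?}
\medskip

Geometric targets were treated by Soma \cite{So1} and by Wang and Zhou
\cite{WZ}, and domains which are graph manifolds by Derbez \cite{De}. Soma
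\cite{So2} and Boileau, Rubinstein and Wang \cite{BRW} showed that the
JSJ-pieces of the targets form a finite set. Y.~Liu \cite{Li} then bounded the
gluings. He thereby answered Question 1, and showed that a closed orientable
$3$-manifold dominates only finitely many non-geometric prime $3$-manifolds.

In dimension $n\ge4$ a closed manifold dominates only finitely many hyperbolic
manifolds, by Gromov's volume inequality \cite{Gr} and H.-C.~Wang's finiteness
theorem \cite{Wa}. We are interested in the next case, where the target is
assembled from geometric pieces. First we fix some terminology, following
Frigerio, Lafont and Sisto \cite{FLS}. Throughout the paper $n\ge 3$, and
manifolds are compact, connected and orientable.

\begin{itemize}
\item A \emph{piece} is a product $B\times T^k$, where $T^k$ is a torus of
dimension $k\ge0$. The \emph{base} $B$ is a complete, non-compact, finite
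volume hyperbolic manifold of dimension $m=n-k\ge2$ with its cusps truncated.
The components of $\partial B$ are required to be tori (circles if $m=2$). We
call $\pi_1T^k$ the \emph{fiber subgroup}.

\item A \emph{graph $n$-manifold} is a closed manifold obtained from finitely
many pieces by identifying their boundary tori in pairs by affine
diffeomorphisms.

\item A graph manifold is \emph{irreducible} if, in the fundamental group of
each gluing torus, the fiber subgroups of the two sides intersect trivially.
\end{itemize}

When $m=2$ is allowed, as it is here, these are called extended graph
manifolds in \cite{FLS}. For $n=3$ the irreducible ones are the non-geometric
prime manifolds whose Seifert pieces are products. For $n\ge4$ the class
contains all manifolds obtained by gluing hyperbolic manifolds along toral
cusps. It also contains manifolds with no locally CAT(0) metric \cite{FLS}.

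\medskip
\noindent{\bf Question 2.} \emph{Are there only finitely many irreducible graph
$n$-manifolds which are dominated by a given closed orientable $n$-manifold?}
\medskip

The simplicial volume says little about this question, since it sees neither
the gluing maps nor the pieces with $k>0$. The arguments of \cite{BRW} and
\cite{Li} rely on incompressible surfaces and on the geometry of
$3$-manifolds. Our main result is a positive answer in every dimension.

\begin{Theorem}\label{main}
A closed orientable $n$-manifold $M$ dominates only finitely many irreducible
graph $n$-manifolds, up to diffeomorphism. Moreover the degrees of all maps
from $M$ to such manifolds form a finite set.
\end{Theorem}

As in \cite{BRW}, the problem is divided into two steps, the finiteness of
pieces and the finiteness of gluing. The first step is the following.

\begin{Theorem}[Finiteness of pieces]\label{pieces}
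For each closed orientable $n$-manifold $M$, the irreducible graph manifolds
dominated by $M$ have boundedly many pieces, and these pieces belong to a
finite set.
\end{Theorem}

Theorem \ref{main} also extends to all dimensions the finiteness of mapping
degrees for non-geometric prime $3$-manifolds, for which see \cite{DSW}.

\begin{Corollary}\label{degrees}
Let $N$ be a closed orientable manifold which is finitely covered by an
irreducible graph manifold. Then for every closed orientable $M$ of the same
dimension, the set of degrees of maps $M\to N$ is finite.
\end{Corollary}

Here is the idea of the proof. Suppose that $M$ dominates $N_1,N_2,\dots$. We
cut the image of the fundamental cycle of $M$ along the tori of $N_i$. Only a
bounded part of the result, its guts, is non-degenerate. Hence each torus
receives a homology class in an ultraproduct of free abelian groups, that is, a
multivector in an infinite dimensional rational vector space. This multivector
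remembers the size of the gluing maps. The fact that it bounds on both sides
forces it to be decomposable. Two of its K\"unneth components then tell us how
to change coordinates in the pieces so that the gluing maps become constant.

The paper is organized as follows. Section \ref{guts} treats the guts of a
cycle. Section \ref{ultra} contains the facts about ultraproducts. Theorem
\ref{pieces} is proved in Section \ref{local}. Theorem \ref{main} and Corollary
\ref{degrees} are proved in Section \ref{gluing}.

\begin{Remark}
For $n=3$, Theorem \ref{main} follows from \cite{Li} and \cite{DSW}. To our
knowledge it is new for every $n\ge4$. Irreducibility cannot be dropped, see
Example \ref{example}. We do not settle the degree one question for reducible
graph manifolds, nor do we treat pieces with singular fibers. Our bound on the
number of pieces is explicit, but the rest of the proof is not effective.
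\end{Remark}

\section{Finiteness of the guts of a cycle}\label{guts}

Let $N$ be an irreducible graph manifold. It is aspherical. Its dual graph has
a vertex $v$ for each piece $B_v\times T^{k_v}$, whose fundamental group we
write as
$$G_v=H_v\times F_v,\qquad H_v=\pi_1B_v,\qquad F_v=\pi_1T^{k_v}.$$
The oriented edges $e$ starting at $v$ correspond to the boundary tori $T_e$ of
this piece. We write
$$E_e=\pi_1T_e=P_e\oplus F_v,$$
where $P_e\subset H_v$ is a cusp subgroup. The reverse of $e$ is $\bar e$, and
the gluing map induces an isomorphism $\phi_e:E_e\to E_{\bar e}$. Affine maps
of tori with the same linear part are isotopic. So the pieces and the $\phi_e$
determine $N$ up to diffeomorphism.

Let $\Gamma=\pi_1N$, and let $\TT$ be the Bass--Serre tree. The next lemma is
well known, see \cite{FLS}.

\begin{Lemma}\label{acyl}
No non-trivial element of $\Gamma$ fixes a geodesic of length $3$ in $\TT$
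pointwise.
\end{Lemma}

\begin{proof}
Distinct parabolic fixed points of $H_v$ have stabilizers which intersect
trivially. So the common stabilizer of two distinct edges at a vertex of $\TT$
is the fiber subgroup of that vertex. An element fixing three consecutive edges
therefore lies in the fiber subgroups of two adjacent vertices. By
irreducibility it is trivial.
\end{proof}

We use the following model for group homology. Let a torsion-free group $G$ act
freely on a non-empty set $S$. Then $G$ acts freely on the simplices of the
full simplex with vertex set $S$. Let $C_*(G,S)$ be the $G$-coinvariants of the
oriented integral chain complex of this full simplex. It computes $H_*(G)$. A
map $S\to S'$ which is equivariant for a homomorphism $G\to G'$ gives a chain
map, which induces the usual map $H_*(G)\to H_*(G')$. This chain map kills each
simplex on which $S\to S'$ is not injective, and it does not increase the
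$\ell^1$-norm $|\cdot|$.

\begin{Proposition}[Guts finiteness]\label{bounded}
Suppose that $M$ has an integral fundamental cycle of norm $t$, and that
$f:M\to N$ has degree $d\ne0$. Then $N$ has at most $12nt$ gluing tori.
Moreover, identifying $E_e$ with $E_{\bar e}$ by $\phi_e$, there are
\begin{itemize}
\item for each vertex $v$, a free $G_v$-set $S_v$ and a chain
$c_v\in C_n(G_v,S_v)$;
\item for each oriented edge $e$ starting at $v$, a free $E_e$-set
$S_e=S_{\bar e}$, an equivariant map $\rho_e:S_e\to S_v$, a chain
$c_e=c_{\bar e}\in C_n(E_e,S_e)$ and a cycle $a_e\in C_{n-1}(E_e,S_e)$,
\end{itemize}
such that all these chains have norm at most $12n(n+1)t$, and
$$[a_e]=\pm d\,[T_e],\qquad \partial c_e=a_e+a_{\bar e},\qquad
\partial c_v=\sum_{e\text{ starting at }v}\rho_e(a_e).$$
\end{Proposition}

This is a chain level form of Kneser's argument. It plays the role of the
finiteness of patterned guts in \cite{BRW}. Related ideas appear in Delzant's
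proof of acylindrical accessibility \cite{Del}, and in the projections to
vertex groups used in \cite{BBFIPP}.

\begin{proof}
In this proof $v$ and $e$ denote vertices and oriented edges of $\TT$, with
stabilizers $G_v$ and $E_e$. All constructions are $\Gamma$-equivariant, so
they descend to the dual graph.

\medskip
\noindent{\bf Step 1.} \emph{Cutting the cycle.}

Choose an $f_*$-equivariant map of sets $\widetilde M\to\Gamma$, and apply it
to the vertices of singular simplices. This gives a cycle
$z\in C_n(\Gamma,\Gamma)$ which represents $d[N]$ and has $|z|\le t$. Let
$\tilde z$ be its lift, a $\Gamma$-invariant locally finite cycle in the full
simplex on $\Gamma$. Fix a vertex $o\in\TT$. The \emph{hull} of a simplex
$\sigma\subset\Gamma$ is the smallest subtree which contains $go$ for all
$g\in\sigma$.

Let $z_v$ be the part of $\tilde z$ made of the simplices whose hull contains
$v$, and define $z_e$ in the same way. Let $z_e^+$ be the part made of the
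simplices whose hull lies in the half-tree into which $e$ points. Then
$$\tilde z=z_e+z_e^++z_{\bar e}^+=z_v+\sum_{e\text{ starting at }v}z_e^+.$$
Setting $y_e=-\partial z_e^+$, we get
$$\partial z_e=y_e+y_{\bar e},\qquad
\partial z_v=\sum_{e\text{ starting at }v}y_e.\eqno(1)$$

Fix a lift of each simplex of $z$. The $G_v$-orbits of simplices of $z_v$
correspond to the pairs formed by one of these lifts and a vertex of its hull
in the $\Gamma$-orbit of $v$. The same holds for edges. Hence $z_v$ defines an
element of $C_n(G_v,\Gamma)$, and $z_e$ an element of $C_n(E_e,\Gamma)$. The
cycle $y_e$ is the part of $\partial z_e$ lying on one side of $e$, so it
defines an element of $C_{n-1}(E_e,\Gamma)$. In these complexes (1) remains
true, the sum now being over $G_v$-orbits of edges.

We claim that $[y_e]=\pm d[T_e]$. The exact sequence
$0\to C_1(\TT)\to C_0(\TT)\to\Z\to0$ gives the Mayer--Vietoris boundary map of
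the decomposition of $N$. Its $e$-component takes $d[N]$ to $\pm d[T_e]$. To
compute it on $z$, choose equivariantly a vertex $u(\sigma)$ in the hull of
each simplex $\sigma$. The $e$-component is then, up to sign, the boundary of
the part of $\tilde z$ for which $u(\sigma)$ lies beyond $e$. That part differs
from $z_e^+$ by an $E_e$-invariant part of $z_e$. The claim follows.

\medskip
\noindent{\bf Step 2.} \emph{Collapsing the parallel parts.}

For $g\in\Gamma$, put $r_v(g)=g$ if the distance from $v$ to $go$ is at most
$2$. Otherwise let $r_v(g)$ be the initial segment of length $3$ of the
geodesic from $v$ to $go$. Define $r_e(g)$ in the same way, using the endpoint
of $e$ which is nearer to $go$. Let $S_v=r_v(\Gamma)$ and $S_e=r_e(\Gamma)$. By
Lemma \ref{acyl}, these are free sets for $G_v$ and $E_e$ respectively. If $e$
starts at $v$, then $r_e(g)$ determines $r_v(g)$. So $r_v=\rho_e\circ r_e$ for
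an equivariant map $\rho_e$. Put
$$c_v=r_v(z_v),\qquad c_e=r_e(z_e),\qquad a_e=r_e(y_e).$$
The three required identities follow from Step 1.

It remains to bound the norms. Let $\sigma$ be an $n$-simplex. Call a vertex of
its hull \emph{special} if it is a branch vertex of the hull, or is $go$ for
some $g\in\sigma$. There are at most $2n$ special vertices, and they cut the
hull into fewer than $2n$ segments. If a vertex $v$ of the hull has distance at
least $3$ from all special vertices, then $r_v$ takes only two values on
$\sigma$, and so kills $\sigma$. This applies to all but at most $12n$ vertices
of the hull. Likewise $r_e$ kills $\sigma$ for all but at most $12n$ unoriented
edges of the hull. Summing over the vertices, and over the unoriented edges, of
the dual graph, we obtain
$$\sum|c_v|\le12nt,\qquad\sum|c_e|\le12nt.$$
The element $r_e(g)$ determines on which side of $e$ the vertex $go$ lies. So
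$a_e$ and $a_{\bar e}$ have no simplex in common, and
$|a_e|\le|\partial c_e|\le(n+1)|c_e|$. Finally $a_e\ne0$ because $d\neq0$. Thus
every $c_e$ is non-zero, which bounds the number of tori.
\end{proof}

\section{Homology of ultraproducts}\label{ultra}

\subsection{The limit classes of the tori}

Fix a non-principal ultrafilter on the positive integers. A statement holds
\emph{for almost all $i$} if it holds on a set in the ultrafilter. We often use
that a sequence with finitely many values is constant for almost all $i$. For a
sequence of groups or sets $X_i$, the ultraproduct $X^*$ consists of the
sequences $(x_i)$, modulo equality for almost all $i$. When $X_i=X$ is
constant, we regard $X$ as the subset of constant sequences in $X^*$.

Let torsion-free groups $G_i$ act freely on sets $S_i$. Then $G^*$ is
torsion-free and acts freely on $S^*$. The set of $G^*$-orbits of $p$-simplices
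is the ultraproduct of the sets of $G_i$-orbits of $p$-simplices. Hence a chain
in $C_p(G^*,S^*)$ is the same thing as a sequence of chains in $C_p(G_i,S_i)$
\emph{of bounded norm}, modulo equality for almost all $i$. This identification
commutes with boundaries and with equivariant maps.

In particular a class $\alpha\in H_p(G^*)$ has \emph{values}
$\alpha(i)\in H_p(G_i)$, well defined for almost all $i$. They are natural for
sequences of homomorphisms. We extend this to rational classes by linearity. A
class may be non-zero although all its values vanish.

For a torsion-free abelian group $A$ we have $H_p(A)=\Lambda^pA$, and we write
$A_\Q=A\otimes\Q$. If the $A_i$ are free abelian, the value at $i$ of
$x_1\wedge\dots\wedge x_p\in\Lambda^pA^*$ is
$x_{1,i}\wedge\dots\wedge x_{p,i}$. This follows from naturality, applied to
the corresponding homomorphisms $\Z^p\to A_i$. Note that all tensor and
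exterior products are taken over the ordinary $\Z$ or $\Q$.

Now let $f_i:M\to N_i$ be maps of degrees $d_i\ne0$ to irreducible graph
manifolds. By Proposition \ref{bounded} we may assume that the dual graph, and
the dimensions of the bases, do not depend on $i$. We obtain ultraproducts
$G_v^*=H_v^*\times F_v^*$ and $E_e^*=P_e^*\oplus F_v^*$, and isomorphisms
$\phi_e^*:E_e^*\to E_{\bar e}^*$. The chains of Proposition \ref{bounded} have
bounded norm, so they give the following.

\begin{Corollary}\label{classes}
There are classes $\alpha_e\in\Lambda^{n-1}E_e^*$, one for each oriented edge,
such that:
\begin{enumerate}
\item[(a)] $\alpha_e(i)=\pm d_i[T_{e,i}]$ for almost all $i$;
\item[(b)] $\phi_e^*$ takes $\alpha_e$ to $-\alpha_{\bar e}$;
\item[(c)] for each vertex $v$, the sum of the $\alpha_e$ over the edges
starting at $v$ vanishes in $H_{n-1}(G_v^*)$.
\end{enumerate}
\end{Corollary}

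Fix a vertex $v$. Put $\bP_e=P_e^*\otimes\Q$ and $\bF_v=F_v^*\otimes\Q$, and
let
$$K_q^*=\ker\Big(\bigoplus_{e\text{ starting at }v}\Lambda^q\bP_e
\longrightarrow H_q(H_v^*;\Q)\Big).$$
Let $\alpha_e^q$ be the component of $\alpha_e$ in
$\Lambda^q\bP_e\otimes\Lambda^{n-1-q}\bF_v$. By the K\"unneth formula, (c)
implies that
$$(\alpha_e^q)_e\in K_q^*\otimes\Lambda^{n-1-q}\bF_v
\qquad\text{for every }q\ge0.\eqno(2)$$

\subsection{Peripheral homology of an ultrapower}

We now compute $K_q^*$ when the base $B$ does not depend on $i$. Write
$H=\pi_1B$, and let
$$K_q=\ker\big(H_q(\partial B;\Q)\to H_q(B;\Q)\big)
\subset\bigoplus_e\Lambda^q(P_e)_\Q.$$

\begin{Proposition}\label{peripheral}
If the base is constant, then $K_q^*=K_q$ for every $q$.
\end{Proposition}

For example, let $B$ be a once-punctured torus and $q=1$. Then the proposition
expresses the fact that the powers of the boundary curve have unbounded
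commutator length.

We use a theorem of Kharlampovich and Myasnikov.

\begin{Theorem}[\cite{KM}]\label{KM}
Let $H$ be a finitely generated, non-abelian, torsion-free group which is
hyperbolic relative to a finite family of free abelian subgroups. Let
$L\supset H$ be a finitely generated group with the same universal theory as
$H$, in the language with constants from $H$. Then $L$ embeds, by the identity
on $H$, in the last term of a chain
$$H=Q_0\subset Q_1\subset\dots\subset Q_s,\qquad
Q_{j+1}=Q_j*_{C_j}(C_j\times\Z),$$
where $C_j$ is the centralizer of a non-trivial element of $Q_j$.
\end{Theorem}

In each $Q_j$ the centralizers of non-trivial elements are abelian and
malnormal \cite{MR}. The theorem applies to $H=\pi_1B$, which is free if
$\dim B=2$, and is hyperbolic relative to its cusp subgroups otherwise. By
\L o\'s's theorem, it applies to every finitely generated $L$ with
$H\subset L\subset H^*$.

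\begin{proof}[Proof of Proposition \ref{peripheral}]
Clearly $K_q\subset K_q^*$. Conversely let $(b_e)\in K_q^*$. Choose finitely
generated groups $P_e\subset P_e'\subset P_e^*$ with
$b_e\in\Lambda^q(P_e')_\Q$. Homology commutes with direct limits. So there is a
finitely generated $L\subset H^*$, containing $H$ and all the $P'_e$, such that
$\sum b_e=0$ in $H_q(L;\Q)$. Embed $L$ in $Q_s$ by Theorem \ref{KM}.

Let $A_e^j$ be the centralizer of $P_e$ in $Q_j$. It is a maximal abelian
subgroup, and $A_e^0=P_e$. Killing the new $\Z$ factors gives retractions
$Q_{j+1}\to Q_j\to H$, which take $A_e^j$ onto $P_e$. So for fixed $j$ the
groups $A_e^j$ are pairwise non-conjugate. We claim that
$$K(j)=\ker\Big(\bigoplus_eH_q(A_e^j;\Q)\to H_q(Q_j;\Q)\Big)$$
does not depend on $j$.

If $A_e^j$ is not conjugate to $C_j$, then its non-trivial elements fix no edge
of the Bass--Serre tree of $Q_{j+1}$. Hence $A_e^{j+1}=A_e^j$. If this happens
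for all $e$, then $K(j+1)=K(j)$, because $Q_j$ is a retract of $Q_{j+1}$.

Otherwise we may conjugate $C_j$ so that $C_j=A_{e_0}^j$, for exactly one edge
$e_0$. Then $A_{e_0}^{j+1}=C_j\times\Z$. Let $(x_e)\in K(j+1)$. The
Mayer--Vietoris sequence
$$H_q(C_j;\Q)\to H_q(Q_j;\Q)\oplus H_q(C_j\times\Z;\Q)\to H_q(Q_{j+1};\Q)$$
shows that $x_{e_0}$ comes from $H_q(C_j;\Q)$. Applying the retraction, we get
$(x_e)\in K(j)$. This proves the claim.

Now $P_e'$ commutes with $P_e$, so it embeds in $A_e^s$. The induced map on
rational exterior powers is injective, and is the identity on
$\Lambda^q(P_e)_\Q$. The image of $(b_e)$ lies in $K(s)=K(0)=K_q$. Hence
$(b_e)\in K_q$.
\end{proof}

\section{Finiteness of pieces}\label{local}

\begin{proof}[Proof of Theorem \ref{pieces}]
The number of pieces is bounded by Proposition \ref{bounded}. Suppose that
infinitely many pieces occur. Then there are maps $f_i:M\to N_i$ as in Section
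\ref{ultra}, and a vertex $v$, such that the bases $B_i=B_{v,i}$ are pairwise
non-homeomorphic. They have a common dimension $m$. Put $k=n-m$.

The groups $P_{e,i}$ and $F_{v,i}$ have ranks $m-1$ and $k$. So the values of
$\alpha_e^q$ vanish unless $q=m-1$. By Corollary \ref{classes}(a), the values
of $\alpha_e^{m-1}$ are non-zero. By (2) we can write $(\alpha_e^{m-1})_e$ as a
finite sum of terms $(b_e)_e\otimes\omega$, with $(b_e)\in K_{m-1}^*$ and
$\omega\in\Lambda^k\bF_v$. For one of these terms, some $b_e$ has non-zero
values for almost all $i$. After multiplying by a positive integer, we may
assume that the $b_e$ are integral and that $\sum b_e=0$ in
$H_{m-1}(H_v^*;\Z)$.

Consider the mapping cylinder of $\bigsqcup_eK(P_e^*,1)\to K(H_v^*,1)$,
relative to its source. Then $(b_e)$ is the boundary of a relative class of
this pair. That class comes from a class $b\in H_m(X,Y)$ of a finite subpair
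$(X,Y)$, with $X$ connected. The fundamental groups of $X$ and of the
components of $Y$ are finitely presented. So their homomorphisms to $H_v^*$ and
to the $P_e^*$ are given by homomorphisms to $H_{v,i}$ and to the $P_{e,i}$,
compatible up to conjugation, for almost all $i$. Since $B_i$ and its boundary
components are aspherical, these are induced by maps
$$(X,Y)\to(B_i,\partial B_i).$$
Such a map takes $\partial b$ to $(b_e(i))_e\ne0$. Hence it takes $b$ to a
non-zero integer multiple of the fundamental class.

It follows that the simplicial volume of $(B_i,\partial B_i)$ is at most the
$\ell^1$-seminorm of $b$. So the hyperbolic volume of $B_i$ is bounded for
almost all $i$, by \cite{Gr} and \cite{Th}. We distinguish three cases.

If $m=2$, the Euler characteristic is bounded, so only finitely many surfaces
occur.

If $m\ge4$, there are only finitely many complete hyperbolic $m$-manifolds of
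bounded volume \cite{Wa}.

If $m=3$, then $b$ is represented by a map of a compact oriented $3$-manifold,
possibly disconnected, to $(X,Y)$. One of its components dominates $B_i$ for
almost all $i$. But the irreducible $3$-manifolds with non-empty toral boundary
which are dominated by a given compact $3$-manifold have only finitely many
JSJ-pieces in all \cite[Section 4]{BRW}; for hyperbolic pieces this rests on
\cite{So2}.

In each case we have a contradiction.
\end{proof}

\section{Finiteness of gluing}\label{gluing}

Let $f_i:M\to N_i$ be any sequence of maps of degrees $d_i\ne0$ to irreducible
graph manifolds. By Theorem \ref{pieces} and Mostow rigidity, we may assume
that the $N_i$ are built from the same pieces, with the same pairing of
boundary tori. Only the isomorphisms $\phi_{e,i}:E_e\to E_{\bar e}$ depend on
$i$.

We are free to change coordinates in a piece $B_v\times T^{k_v}$ of $N_i$ in
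two ways:
\begin{enumerate}
\item by a linear automorphism of $T^{k_v}$;
\item by a \emph{shear} $(x,\theta)\mapsto(x,\theta+\mu(x))$, where
$\mu:B_v\to T^{k_v}$ is smooth and is affine on $\partial B_v$.
\end{enumerate}
Every element of $\Hom(H_1(B_v),F_v)$ is induced by such a map $\mu$. Neither
change affects the projections $p_e:E_e\to P_e$. The classes $\alpha_e$ are
carried along by these changes, and keep the properties of Corollary
\ref{classes}.

\begin{Proposition}\label{constant}
After changes of coordinates depending on $i$, the numbers $|d_i|$ and all the
isomorphisms $\phi_{e,i}$ are constant for almost all $i$.
\end{Proposition}

\begin{proof}
By (2) and Proposition \ref{peripheral}, at each vertex $v$ we have
$$(\alpha_e^q)_e\in K_q\otimes\Lambda^{n-1-q}\bF_v
\qquad\text{for every }q\ge0.\eqno(3)$$
In particular
$$\alpha_e\in\Lambda^{n-1}\big((P_e)_\Q\oplus\bF_v\big).\eqno(4)$$

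\medskip
\noindent{\bf Step 1.} \emph{The degree is constant, and each $\alpha_e$ is
decomposable.}

Fix an edge $e$, and consider the projections to the two bases:
$$\pi_i=(p_e,\;p_{\bar e}\circ\phi_{e,i}):E_e\to P_e\oplus P_{\bar e}.$$
The kernel of $\pi_i$ is the intersection of the two fiber subgroups. So
$\pi_i$ is injective, by irreducibility. Let
$\pi:E_e^*\to P_e^*\oplus P_{\bar e}^*$ be the induced injection, and let
$\beta$ be the image of $\alpha_e$ under $\pi$.

Apply (4) to $e$ and to $\bar e$, using Corollary \ref{classes}(b). We find
that $\beta$ lies in
$$\Lambda^{n-1}\big((P_e)_\Q\oplus\bP_{\bar e}\big)\;\cap\;
\Lambda^{n-1}\big(\bP_e\oplus(P_{\bar e})_\Q\big)
=\Lambda^{n-1}(P_e\oplus P_{\bar e})_\Q.$$
Thus $\beta$ is a multivector in a fixed finite dimensional space, and is equal
to its own values. By Corollary \ref{classes}(a),
$$\beta=\pm d_i\,(\pi_i)_*[T_e]\qquad\text{for almost all }i.$$
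Here $(\pi_i)_*[T_e]$ is a non-zero integral multivector. So there are only
finitely many possibilities for it and for $d_i$. This multivector determines
the rational span of the lattice $\pi_i(E_e)$, and also the index of
$\pi_i(E_e)$ in the integer points of that span. Hence there are only finitely
many possibilities for the lattice. We may therefore assume that $|d_i|=d$ and
$\pi_i(E_e)=L_e$ do not depend on $i$.

Now $\pi$ maps $E_e^*$ isomorphically onto $L_e^*$. Define
$$D_e=\pi^{-1}(L_e)=\pi^{-1}(P_e\oplus P_{\bar e})\subset E_e^*.$$
This is a free abelian group of rank $n-1$. If $u_1,\dots,u_{n-1}$ is a basis
of it, then $u_{1,i},\dots,u_{n-1,i}$ is a basis of $E_e$ for almost all $i$.
Since $\pi$ is injective on exterior powers,
$$\alpha_e=\pm d\;u_1\wedge\dots\wedge u_{n-1}.\eqno(5)$$
The definition of $D_e$ is symmetric in the two sides, so
$$\phi_e^*(D_e)=D_{\bar e}.\eqno(6)$$
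It uses only the projections to the bases, so the groups $D_e$ are carried
along by changes of coordinates. We will choose coordinates in which $D_e=E_e$
for all $e$. This is done at each vertex separately.

\medskip
\noindent{\bf Step 2.} \emph{Choosing coordinates on the fiber.}

Fix a vertex, and write $B$, $F$, $\bF$, $m$, $k$ for its data. Let $e$ range
over the edges starting at this vertex. Since $L_e$ projects onto $P_e$, there
is an exact sequence
$$0\to D_e\cap F^*\to D_e\to P_e\to0.$$
Choose a splitting $x\mapsto x+\lambda_e(x)$, where $\lambda_e:P_e\to F^*$.
Choose also a basis $w_{e,1},\dots,w_{e,k}$ of $D_e\cap F^*$. Its $i$-th terms
form a basis of $F$ for almost all $i$. This implies that $D_e\cap F^*$ is the
intersection of $F^*$ with the rational span of the $w_{e,j}$.

Orient $B$, and let $x_{e,1},\dots,x_{e,m-1}$ be a basis of $P_e$ which is
positive for the boundary orientation. By (5),
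$$\alpha_e=\big(x_{e,1}+\lambda_e(x_{e,1})\big)\wedge\dots\wedge
\big(x_{e,m-1}+\lambda_e(x_{e,m-1})\big)\wedge\omega_e,\eqno(7)$$
where $\omega_e=\pm d\,w_{e,1}\wedge\dots\wedge w_{e,k}$. Hence
$$\alpha_e^{m-1}=(x_{e,1}\wedge\dots\wedge x_{e,m-1})\otimes\omega_e.$$
The space $K_{m-1}$ is spanned by $[\partial B]$. So (3), for $q=m-1$, says
that $\omega_e=\omega$ does not depend on $e$.

A non-zero decomposable multivector determines its span. Therefore the groups
$D_e\cap F^*$ are all equal. Take a basis of this common group. Change the
linear coordinates on $T^k$ in $N_i$ so that the $i$-th terms of this basis
become a fixed basis of $F$. Then
$$D_e\cap F^*=F\qquad\text{for all }e,$$
and $\omega$ spans $\Lambda^kF_\Q$.

\medskip
\noindent{\bf Step 3.} \emph{Choosing a shear.}

The maps $\lambda_e$ together form a homomorphism
$\lambda:H_1(\partial B)\to F^*$. It is given by a sequence of homomorphisms
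$\lambda^{(i)}:H_1(\partial B)\to F$. Let $W=\bF/F_\Q$, and let
$\bar\lambda\in H^1(\partial B;W)$ be the reduction of $\lambda$. The map
$y\mapsto y\wedge\omega$ identifies $W$ with a subspace of $\Lambda^{k+1}\bF$.
By (7),
$$\alpha_e^{m-2}=\sum_{j=1}^{m-1}(-1)^{m-1-j}\,
(x_{e,1}\wedge\dots\wedge\widehat{x_{e,j}}\wedge\dots\wedge x_{e,m-1})
\otimes\bar\lambda(x_{e,j}).$$
Thus $(\alpha_e^{m-2})_e$ is the Poincar\'e dual of $\bar\lambda$ in
$\partial B$, up to a sign which depends only on $m$. By (3) it lies in
$K_{m-2}\otimes W$.

The space $K_{m-2}$ is the image of $H_{m-1}(B,\partial B;\Q)$ under the
boundary map. So by Lefschetz duality $\bar\lambda$ extends to a class in
$H^1(B;W)$. In particular it vanishes on
$$Z=\ker\big(H_1(\partial B;\Z)\to H_1(B;\Q)\big).$$
This means that $\lambda(Z)\subset F^*\cap F_\Q=F$. Since $Z$ is finitely
generated, the restriction of $\lambda^{(i)}$ to $Z$ is constant for almost all
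$i$.

The homomorphisms $H_1(\partial B)\to F$ which extend over $H_1(B)$ form a
subgroup of finite index in the group of those which vanish on $Z$. Hence for
almost all $i$ we can write
$$\lambda^{(i)}=\nu+\mu_i|_{\partial B},\qquad \mu_i\in\Hom(H_1(B),F),$$
with $\nu:H_1(\partial B)\to F$ independent of $i$. Apply the shear given by
$-\mu_i$. In the new coordinates $D_e$ is generated by $F$ and by the elements
$x+\nu(x)$, $x\in P_e$. That is, $D_e=E_e$.

\medskip
After doing this at every vertex, (6) reads $\phi_e^*(E_e)=E_{\bar e}$. So for
each element $x$ of a basis of $E_e$, the sequence $\phi_{e,i}(x)$ is constant
for almost all $i$. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the theorem fails, there are maps $f_i:M\to N_i$ of degrees $d_i\ne0$ such
that the pairs formed by $|d_i|$ and the diffeomorphism type of $N_i$ are all
different. By Proposition \ref{constant}, infinitely many of these pairs are
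equal. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{degrees}]
Let $N'\to N$ be an $r$-sheeted covering by an irreducible graph manifold. A
map $M\to N$ of degree $d$ pulls back to a map $M'\to N'$ of degree $d$, where
$M'$ is an $r$-sheeted covering of $M$, possibly disconnected. There are only
finitely many such coverings. Apply Theorem \ref{main} to each of their
components.
\end{proof}

\begin{Remark}
Proposition \ref{constant} uses the hyperbolic structure only through Lemma
\ref{acyl} and Theorem \ref{KM}. So finiteness of gluing holds for any fixed
finite set of aspherical bases with non-empty $\pi_1$-injective toral boundary,
whose fundamental groups are non-abelian and hyperbolic relative to the
boundary subgroups. This includes finite volume manifolds of pinched negative
curvature with toral cusps.
\end{Remark}

Finally we show that irreducibility is needed in every dimension.

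\begin{Example}\label{example}
Let $B$ be a once-punctured torus or, if $n\ge4$, the exterior of a hyperbolic
knot. Let $\ell\in H_1(\partial B)$ generate the kernel of the map to $H_1(B)$.
Choose an affine map $\lambda:\partial B\to S^1$ which has degree one on
$\ell$. For $j\ge1$, let $Y_j$ be obtained by gluing two copies of
$B\times S^1$ by
$$(x,\theta)\mapsto(x,\theta+j\lambda(x)).$$
Multiplying $\theta$ by $j$ defines a covering $Y_1\to Y_j$ of degree $j$. By
the Mayer--Vietoris sequence, the torsion subgroup of $H_1(Y_j)$ is $\Z/j$.
Taking products with a torus, we obtain a closed $n$-manifold which dominates
infinitely many reducible graph $n$-manifolds.
\end{Example}

\end{document}
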